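# There is a Minimal Cone of Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle an open problem on the classification of context-free languages by rational transductions. The lower end of this classification was investigated in [2], but it has remained unknown whether it contains a minimal element above the regular languages. A non-regular language is called 'minimal' if each of its images under a rational transduction is either regular or can be mapped back onto it. We construct infinitely many minimal context-free languages, pairwise incomparable. The cones they generate are also minimal full AFLs.

Our languages consist of the words that avoid a sparse sequence of wrongly bracketed factors. The main tool is a normal form for the loops of a nondeterministic transducer. With it we find, in every non-regular image, a place where the transducer acts as a morphism and from which the original language can be read off.

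## 1 Introduction

Rational transductions are the classical means of comparing context-free languages. Such a transduction is a relation between words realised by a nondeterministic finite automaton with output. For example, an automaton that copies its input and then appends at least one $b$ maps $\{a^nb^n \mid n\ge0\}$ onto $\{a^nb^m\mid n<m\}$.

A language $L$ *dominates* a language $L'$, written $L\ge L'$, if some rational transduction maps $L$ onto $L'$. A family of languages that is closed downwards under this preorder is a *(rational) cone*, or *full trio*. The context-free languages form a cone, generated by the Dyck language on two pairs of brackets. At the bottom lies the cone of regular languages, which are dominated by every non-empty language.

The region just above the regular languages is poorly understood. Berstel and Boasson [5] found an infinite descending chain of context-free cones. Least elements are known relative to special families. For instance, Kortelainen [11] showed that every non-regular commutative closure of a regular language dominates the language of words with different numbers of $a$'s and $b$'s. Jančar and Šíma [10] reduced $\{a^nb^n\mid n\ge1\}$ to every non-regular deterministic context-free language, by truth-table reductions instead of rational transductions. Neither result yields a *minimal* cone, that is, one whose only proper subcone is that of the regular languages.

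The existence of minimal cones is a problem that goes back to the work of Autebert, Beauquier, Boasson and Latteux on 'very small' families [2]; see also the survey of open problems [3]. To our knowledge, the following question and its variant have remained open:

(a) Is there a minimal cone of context-free languages?

(b) Is there a minimal full AFL of context-free languages?

Here a *full AFL* is a cone closed under union, product and star.

We show that both answers are positive, and that there are infinitely many examples (Theorem 6.5). Our languages are defined by forbidden factors $s_1,s_2,\ldots$. Each $s_n$ is a well-bracketed word enclosed in two brackets that do not match, so a pushdown automaton can locate the candidates. On the other hand, at scales that grow very fast with $n$, the word $s_n$ looks like a fixed uniformly recurrent sequence, in which a finite automaton finds no landmarks.

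The central step is a criterion for transducing back (Theorem 5.7). It rests on the fact that every long input of a transducer contains a factor on which the states are of two kinds (Lemma 5.3). The loops at a state of the first kind compute a morphism, which can be steered to produce any late forbidden word. Runs that linger in a state of the second kind can be rerouted around a forbidden word. A shortest witness of non-regularity must therefore depend on a state of the first kind.

Two ideas are borrowed from earlier work. Obtaining context-free languages by guessing an error in a computation is due to Hartmanis [8]. The analysis of a nondeterministic automaton through its idempotent loops is familiar from the limitedness problem for distance automata, see [14].

## 2 Preliminaries

For background on languages we refer to [4, 9], and for combinatorics on words to [12]. Alphabets are finite and $\varepsilon$ is the empty word. We write $\mathrm{Fact}(K)$ for the set of factors of words in $K$, and $\mathrm{Av}(S)$ for the set of words that *avoid* $S$, that is, have no factor in $S$.

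An integer $p\ge1$ is a *period* of $w$ if any two letters of $w$ at distance $p$ agree. If a shorter word $v$ is both a prefix and a suffix of $w$, then $|w|-|v|$ is a period of $w$. Commuting words are powers of a common word.

An infinite sequence is *uniformly recurrent* if each of its factors occurs in all its sufficiently long factors. For every infinite sequence $z$ there is a uniformly recurrent sequence all of whose factors occur in $z$.

We need the following form of a lemma of Brown [7].

**Lemma 2.1.** *Let $z$ be an infinite sequence over $Y$, and let $\mu$ be a morphism from $Y^+$ to a finite semigroup. There are a finite set $Y'\subseteq Y^+$, whose elements all have the same idempotent image, and a sequence $y_0,y_1,\ldots$ in $Y'$ such that every product $y_0\cdots y_n$ is a factor of $z$.*

*Proof.* By Simon's theorem [13], every non-empty word has a factorisation tree, of height bounded in terms of $\mu$, with the following properties. The leaves are letters, and each inner node either has two children or has children that all share one idempotent image.

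Let $k$ be least such that arbitrarily long factors of $z$ have trees of height at most $k$. The factors with trees of smaller height have bounded length. So arbitrarily long factors of $z$ are products of words of bounded length with a common idempotent image. Some idempotent occurs for arbitrarily long products, and König's lemma gives the sequence. ∎

## 3 Transducers and Cones

A *rational transduction* from $\Gamma^*$ to $\Delta^*$ is a rational subset of $\Gamma^*\times\Delta^*$. These relations are closed under inverse and composition, and they preserve regularity and context-freeness [4].

**Definition 3.1.** We write $L\ge L'$ if $L'=\tau(L)$ for a rational transduction $\tau$. The *cone generated by $L$* is $\{L'\mid L\ge L'\}$. The language $L$ is *minimal* if it is not regular and every non-regular $L'$ in this cone satisfies $L'\ge L$.

It is convenient to let an automaton read a word of the image and output its preimages.

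**Definition 3.2.** A *transducer* $T$ from $\Delta$ to $\Gamma$ consists of a finite set $Q$ of states, sets of initial and final states, and regular languages $T_{pq}(\delta)\subseteq\Gamma^*$ for $p,q\in Q$ and $\delta\in\Delta$.

A *run* on $\delta_1\cdots\delta_n$ consists of states $q_0,\ldots,q_n$ and words $o_i\in T_{q_{i-1}q_i}(\delta_i)$. Its *output* is $o_1\cdots o_n$. It is *accepting* if $q_0$ is initial and $q_n$ is final, and it is a *loop at $r$* if $q_0=q_n=r$.

We write $T_{pq}(v)$ for the set of outputs of runs on $v$ from $p$ to $q$, and $T(v)$ for the set of outputs of accepting runs on $v$. Finally,
$$T^{-1}(L)=\{v\in\Delta^*\mid T(v)\cap L\neq\emptyset\}.$$

We use four standard facts. The first is the matrix representation of rational transductions [4, Chapter III], the next two follow from the product construction, and the last is proved in [6].

* **(T1)** Up to the empty word, the languages dominated by $L$ are exactly the languages $T^{-1}(L)$.
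* **(T2)** For a regular language $K$ one can construct a transducer $T_K$ with $T_K(v)=T(v)\cap K$ for all $v$.
* **(T3)** Let $K$ be accepted by an automaton with $k$ states. Then $T^{-1}(K)$ is accepted by a nondeterministic automaton with $O(k)$ states, and every non-empty set $T(v)\cap K$ contains a word of length $O(k(|v|+1))$. The constants depend only on $T$.
* **(T4)** It is decidable whether a rational transduction is single-valued.

Adding or removing the empty word does not change the cone generated by a non-regular language.

**Definition 3.3.** Let $\ell\ge1$. We write $o\sim_\ell o'$ if $o=o'$, or if both words are longer than $\ell$ and have the same prefix and the same suffix of length $\ell$. For a transducer $T$, let $\mu_\ell(v)$ be the $Q\times Q$ matrix whose entry at $(p,q)$ is the set of $\sim_\ell$-classes that meet $T_{pq}(v)$.

The relation $\sim_\ell$ is a congruence of finite index, and it becomes finer as $\ell$ grows. Hence $\mu_\ell$ is a morphism into a finite monoid. Note that $\mu_\ell(v)$ determines which of the sets $T_{pq}(v)$ are empty.

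## 4 Avoiding Mismatches

In this section we introduce the forbidden words and study the languages that avoid them.

From now on $\Gamma=\{a,b,c,\bar a,\bar b,\bar c\}$, and $D$ is the Dyck language in which $x\in\{a,b,c\}$ opens a bracket and $\bar x$ closes it. A *mismatch* is a word in $aD\bar b$.

**Lemma 4.1.** *Distinct occurrences of mismatches in a word are disjoint.*

*Proof.* A mismatch ends at the first position where it has as many closing as opening brackets. So it is determined by its starting position. Every further $a$ in it starts a factor in $aD\bar a$, and hence does not start a mismatch. ∎

**Definition 4.2.** Let $\theta=\theta_0\theta_1\cdots=(aabb)^\omega$. For $k\ge0$ and $x\in\{a,b,c\}$ we define
$$A_0=B_0=\varepsilon,\qquad P_k(x)=xA_kB_k\bar x,\qquad A_{k+1}=A_kP_k(\theta_k),\qquad B_{k+1}=P_k(c)B_k .$$
Let $F=\mathrm{Fact}(\{A_k\mid k\ge0\})$. For $h=h_0\cdots h_{k-1}\in\{a,b\}^*$ we define the mismatch
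$$s(h)=a\,P_0(h_0)\cdots P_{k-1}(h_{k-1})\,B_k\,\bar b .$$
The words $s(h)$ are called *standard*. The *depth* of $s(h)$ is the length of the longest common prefix of $h$ and $\theta$. A set is *$d$-deep* if it consists of standard words of depth at least $d$.

By induction, $|A_k|=|B_k|=3^k-1$ and $|s(h)|=2\cdot3^{|h|}$. For instance, $A_1=a\bar a$, $B_1=c\bar c$ and $A_2=a\bar a\;a\,a\bar a\,c\bar c\,\bar a$.

**Lemma 4.3.**

1. *The words $xA_m$ and $B_m\bar x$ belong to $F$, for all $m$ and all $x\in\{a,b,c\}$.*
2. *The set $F$ is decidable and has $O(n)$ words of length $n$. Each word of $F$ occurs in all sufficiently long words of $F$.*
3. *A standard word of depth at least $d\ge1$ is longer than $3d$, begins with $aA_d$ and ends with $B_d\bar b$. Its factors of length at most $d$ belong to $F$.*
4. *If $w$ belongs to $F$ or is a factor of a standard word, and $p$ is a period of $w$, then $|w|<9p$.*

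*Proof.* Call the six words in (1) the *blocks of order $m$*. They have length $3^m$. They lie in $F$ because, for each $x$, we have $P_k(x)\in F$ for infinitely many $k$. This proves (1).

We have
$$xA_{m+1}=(xA_m)(\theta_mA_m)(B_m\bar\theta_m),\qquad B_{m+1}\bar x=(cA_m)(B_m\bar c)(B_m\bar x).\tag{$*$}$$
So $aA_k$ and $P_k(x)$ are products of blocks of order $m$ whenever $k\ge m$. The same holds for a standard word of depth at least $m$, since it has the form
$$(aA_m)\,P_m(h_m)\cdots P_{k-1}(h_{k-1})\,(B_k\bar b).$$

A *junction of order $m$* is a word $B_m\bar x\,yA_m$ with $x,y\in\{a,b,c\}$, where $y=c$ if $x=c$. Every junction lies in $F$: for a suitable $i\ge m$ it occurs in one of the words $P_i(\theta_i)P_{i+1}(\theta_{i+1})$, $P_i(\theta_i)P_i(c)$ and $P_{i+1}(c)P_i(c)$, all of which belong to $F$.

In $aA_k$ and in standard words, $\bar c$ is never followed by $a$ or $b$. Suppose that such a word is a product of blocks of order $m+1$. By $(*)$, each of its factors of length at most $3^m$ lies in a block of order $m+1$ or in a junction of order $m$. This shows that $F$ is decidable. Since $3^{d-1}\ge d$, it also proves the last claim of (3). The other claims of (3) are immediate.

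A word of $F$ of length at most $3^m$ lies in one of the $36$ products of two blocks of order $m$, which gives the bound $O(n)$. A word of $F$ of length at least $2\cdot3^{m+1}$ contains a block of order $m+1$, and hence $A_m$. This completes (2).

For (4), identify $b$ with $a$ and $\bar b$ with $\bar a$. This preserves periods, and makes $s(h)$ equal to $P_{|h|}(a)$. So $w$ becomes a factor of some $P_k(a)$. We may assume $|w|\ge9$. Choose $m$ with $2\cdot3^m\le|w|<2\cdot3^{m+1}$; then $1\le m\le k$. The word $w$ contains a block of order $m$, and by $(*)$ some $P_{m-1}(x)$. In that word, non-empty proper prefixes have a surplus of opening brackets, and non-empty proper suffixes a surplus of closing brackets. Hence it has no period less than its length, and $p\ge2\cdot3^{m-1}>|w|/9$. ∎

In particular, standard words contain no ninth power of a non-empty word.

**Lemma 4.4.** *If $H\subseteq\{a,b\}^*$ has a context-free complement, then $\mathrm{Av}(s(H))$ is context-free.*

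*Proof.* Let $V=\{w\in D\mid aw\bar b\in s(H)\}$. We first show that $D\setminus V$ is context-free.

View a Dyck word as an ordered tree. There is a root, and one node labelled $x$ for each matching pair $x,\bar x$. The *content* of a node is the word enclosed by its pair, and the content of the root is the whole word. We claim that $w\in V$ if and only if the following conditions hold.

(i) The labels of the children of each node form a word $hc^{|h|}$. Here $h\in H$ at the root, and $h$ is a prefix of $\theta$ at every other node.

(ii) A node labelled $a$ or $b$ has as many children labelled $a$ or $b$ as it has left siblings.

(iii) A node labelled $c$ has as many children labelled $c$ as it has right siblings.

Words in $V$ satisfy these conditions by definition. Conversely, the conditions imply, by induction on the height, that a non-root node with $2k$ children has content $A_kB_k$. Applying them once more at the root gives $w\in V$.

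For a context-free $C\subseteq D$, the Dyck words in which some node has content in $C$ form a context-free language. It is generated by $X\to C\mid D\,xX\bar x\,D$, with $x\in\{a,b,c\}$. To require a non-root node, start with the second alternative.

Put $D_x=xD\bar x$ and $E=D_a\cup D_b$. The label sequences violating (i) form a context-free language, both for the root and for the other nodes. Indeed, such a sequence is not in $\{a,b\}^*c^*$, or has two parts of different lengths, or has a first part that is not permitted. Substituting $D_x$ for $x$ gives the offending contents. When (i) holds, a violation of (ii) or (iii) means that some node has content in
$$\bigcup_{i\ne j,\ x\in\{a,b\}}E^i\,x\,E^jD_c^*\,\bar x\,D\qquad\text{or}\qquad\bigcup_{i\ne j}D\,c\,E^*D_c^{\,j}\,\bar c\,D_c^{\,i}.$$
Both languages are context-free, by substitution. Thus $D\setminus V$ is context-free.

The language $M$ of words without mismatches is context-free too. A pushdown automaton pushes opening brackets and compares each closing bracket with the top of the stack. It pops if they match, rejects if they are $a$ and $\bar b$, and empties the stack after any other disagreement. Closing brackets read on an empty stack are ignored.

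By Lemma 4.1,
$$\mathrm{Av}(s(H))=M\,\bigl(a\,(D\setminus V)\,\bar b\,M\bigr)^*,$$
which proves the lemma. ∎

**Lemma 4.5.** *Let $S$ be an infinite set of standard words. Then $L=\mathrm{Av}(S)$ is not regular, and the cone generated by $L$ is a full AFL.*

*Proof.* By Lemma 4.1, $S$ is the set of words outside $L$ whose proper factors all belong to $L$. If $L$ were regular, then $S$ would be an infinite regular language. Some word of $S$ would then contain a ninth power, contradicting Lemma 4.3(4).

A standard word neither begins nor ends with $c$, and does not contain $c^9$. So it cannot overlap an occurrence of $c^9$. Let $\#$ be a new letter. A word of $(\Gamma^*\#)^*$ therefore lies in $(L\#)^*$ if and only if replacing each $\#$ by $c^9$ gives a word of $L$. Hence $L\ge(L\#)^*$.

Products and stars of images of $L$ are images of $(L\#)^*$: apply the transductions to the successive pieces and erase $\#$. For unions, take the union of the transductions. ∎

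Next we show that, for deep $S$, nothing is lost by restricting $\mathrm{Av}(S)$ to a regular language that has enough factors. For $n\ge2$, let $F_n$ be the set of words of length at least $n$ whose factors of length $n$ all belong to $F$. By Lemma 4.3(2), a word of $F_n$ can be extended within $F_n$ so as to begin, or end, with any prescribed word of $F$. For a profinite counterpart of the next lemma, see Almeida and Costa [1].

**Lemma 4.6.** *Let $R$ be regular. Then $F\subseteq\mathrm{Fact}(R)$ if and only if $F_n\subseteq\mathrm{Fact}(R)$ for some $n$.*

*Proof.* One direction holds because $F\subseteq\mathrm{Fact}(F_n)$.

For the other, take a deterministic automaton for $R$ and remove the states that lie on no accepting path. Let $Z$ be the set of remaining states, and $Z\cdot w$ the set of states reached from $Z$ by reading $w$. Then $w\in\mathrm{Fact}(R)$ if and only if $Z\cdot w\ne\emptyset$.

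Choose a non-empty $w\in F$ for which $|Z\cdot w|$ is least. If $wy\in F$ ends with $w$, then $Z\cdot wy\subseteq Z\cdot w$, and so these sets are equal.

Choose $n$ such that every word of $F$ of length $n-1$ contains $w$. Any word of $F_n$ extends to a word $v\in F_n$ that begins and ends with $w$. Two consecutive occurrences of $w$ in $v$ span at most $n$ letters, and hence a word of $F$. Passing from each occurrence to the next, we obtain $Z\cdot v=Z\cdot w\neq\emptyset$. ∎

**Lemma 4.7.** *Given a regular language $R$ with $F\subseteq\mathrm{Fact}(R)$, one can compute $d$ such that $\mathrm{Av}(S)\cap R\ge\mathrm{Av}(S)$ for every $d$-deep set $S$.*

*Proof.* Search for $n$ with $F_n\subseteq\mathrm{Fact}(R)$, and fix $e\in F$ of length $n$. Let $\beta$ be the suffix of length $n$ of $B_n\bar b$. All standard words of depth at least $n$ end with $\beta$.

Every word of $F$ of length $n-1$ has a one-letter right extension in $F$ other than $\beta$, because $B_n\bar a\in F$. Fix one such extension for each word. Starting from any $w\in F$ of length $n$ and repeatedly extending the last $n-1$ letters in this way, we obtain an ultimately periodic sequence. So we can compute a word $\rho(w)$ such that:

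* $w\rho(w)$ lies in $F_n$ and ends with $e$;
* $\rho(w)$ has a prefix $\rho'$ that contains a ninth power, and no occurrence of $\beta$ in $w\rho'$ ends within $\rho'$.

Symmetrically, using $bA_n\in F$, we can compute a word $\lambda(w)$ such that:

* $e\lambda(w)w$ lies in $F_n$;
* $\lambda(w)$ has a suffix $\lambda'$ that contains a ninth power, and no occurrence in $\lambda'w$ of the length-$n$ prefix of $aA_n$ starts within $\lambda'$.

For a longer word $w\in F_n$, define $\lambda(w)$ from its first $n$ letters and $\rho(w)$ from its last $n$ letters.

Given $t\in\Gamma^*$, let $w_1,\ldots,w_k$ be the maximal occurrences in $t$ of factors belonging to $F_n$, from left to right. They may overlap, and $k$ may be $0$. Put
$$\kappa(t)=e\prod_{i=1}^k\lambda(w_i)\,w_i\,\rho(w_i)\ \in F_n .$$
The $w_i$ correspond to the maximal series of consecutive windows of length $n$ that belong to $F$. So $\kappa$ is computed by an automaton that remembers the last $n$ letters.

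Let $m$ be the number of states of an automaton for $R$. Relate $t$ to all words $y\kappa(t)y'\in R$ with $|y|,|y'|\le m$. This relation is rational, and it relates every $t$ to at least one word.

The stretches of $y\kappa(t)y'$ outside the displayed $w_i$ have bounded length. Choose $d\ge n$ larger than this bound, and let $s$ be a standard word of depth at least $d$. If $s$ occurs in $t$, then it occurs in some $w_i$, since $s\in F_n$.

Conversely, an occurrence of $s$ in $y\kappa(t)y'$ overlaps some displayed $w_i$. Suppose it extends beyond the right end of $w_i$. It contains no ninth power, so it ends within the prefix $\rho'$ of $\rho(w_i)$. This is impossible, because $s$ ends with $\beta$. The left end is treated in the same way. Hence the occurrence lies in $w_i$, and $s$ occurs in $t$.

Thus the inverse relation maps $\mathrm{Av}(S)\cap R$ onto $\mathrm{Av}(S)$. ∎

## 5 Transducing Back

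Throughout this section, $T$ is a transducer from $\Delta$ to $\Gamma$ with state set $Q$. We sometimes treat a finite set $Y\subseteq\Delta^+$ as an alphabet; lengths and factors then refer to $Y$.

We first show that loops whose outputs stay in $F$ have no choice of output.

**Lemma 5.1.** *Let $Y\subseteq\Delta^+$ be finite, and suppose that the relation $\{(p,q)\mid T_{pq}(g)\ne\emptyset\}$ is the same for all $g\in Y^+$. Let $z$ be a uniformly recurrent sequence over $Y$, and let $r$ be a state with $\emptyset\ne T_{rr}(g)\subseteq F$ for every factor $g$ of $z$. Then $T_{rr}(g)$ is a singleton for every $g\in Y^+$ whose factors of length at most $3$ occur in $z$.*

*Proof.* First let $g$ be a factor of $z$, and suppose that $T_{rr}(g)$ contains two words $o\ne o'$.

We may assume $|o|=|o'|$. Indeed, suppose $|o|>|o'|$. Take a factor $gg'g$ of $z$ in which $g'$ contains so many disjoint occurrences of $g$ that some $w\in T_{rr}(g')$ has length at least $9(|o|-|o'|)$. The words $owo'$ and $o'wo$ in $T_{rr}(gg'g)$ have equal length. If they were equal, then $ow$ and $o'w$ would commute, and $ow\in F$ would have period $|o|-|o'|$. This contradicts Lemma 4.3(4). So we can replace $g$ by $gg'g$.

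By uniform recurrence, some factor of $z$ of length $O(n)$ contains $n$ disjoint occurrences of $g$. Choose $o$ or $o'$ independently at each occurrence, and use a shortest loop output on every other letter. This gives $2^n$ distinct words of $F$ of one length $O(n)$, contradicting Lemma 4.3(2).

Now write $\varphi(y)$ for the unique loop output at $r$ on a letter $y$ of $z$. Let $g=y_1\cdots y_k$ be as in the statement. We show by induction on $k$ that every loop at $r$ on $g$ has output $\varphi(y_1)\cdots\varphi(y_k)$. The case $k\le3$ has just been proved.

For $k>3$, consider such a loop. Let it reach $q$ after $y_1y_2$, with output $o$. By the hypothesis on $Y$, there are $o_2\in T_{rq}(y_2)$ and $o_3\in T_{qr}(y_3)$. Both $oo_3$ and $\varphi(y_1)o_2o_3$ lie in the singleton $T_{rr}(y_1y_2y_3)$, so $o=\varphi(y_1)o_2$. The whole output is therefore $\varphi(y_1)$ followed by an element of $T_{rr}(y_2\cdots y_k)$, and the induction hypothesis applies. ∎

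Call a word *$m$-broken* if it has no factor of length $m+1$ in $F$. The next definition describes our normal form by a finite amount of data. It involves several scales; their number, $73$, is dictated by the counting in Lemma 5.4.

**Definition 5.2.** A *pump* for $T$ consists of a finite set $G\subseteq\Delta^+$, a word $u\in G^+$ called its *body*, a set $\Phi\subseteq Q$, and positive integers $\ell_i\le m_i$ for $1\le i\le73$, with $\ell_{i+1}\ge9m_i$ for $i<73$. Writing $\ell=\ell_{73}$ and $N=|Q|(\ell+1)+2$, we require the following.

* **(P1)** The morphism $\mu_\ell$ is constant on $G^+$.
* **(P2)** For $r\in\Phi$ and $g\in G^+$, the set $T_{rr}(g)$ consists of a single non-empty word $\varphi_r(g)$. Moreover, $F\subseteq\mathrm{Fact}(\varphi_r(G^+))$.
* **(P3)** Let $1\le i\le73$ and $p,q,r\in Q$ with $r\notin\Phi$. Let $o_1\in T_{pr}(u)$, $o_2\in T_{rr}(u)$ and $o_3\in T_{rq}(u)$, where $o_2=\varepsilon$ or $|o_2|>\ell_i$. Then $T_{pq}(u)$ contains an $m_i$-broken word $o\sim_{\ell_i}o_1o_2o_3$.
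* **(P4)** We have $|u|>9N|g|$ for some $g\in G$.

In (P2) we automatically have $\varphi_r(gg')=\varphi_r(g)\varphi_r(g')$. In particular, $\varphi_r(G^+)$ is regular.

**Lemma 5.3.** *From $T$ one can compute a number $n_T$ and a finite list of pumps such that every word over $\Delta$ of length at least $n_T$ contains the body of a listed pump.*

*Proof.* We first show that every infinite sequence over $\Delta$ contains the body of a pump.

Apply Lemma 2.1 to the morphism $v\mapsto\{(p,q)\mid T_{pq}(v)\ne\emptyset\}$. We obtain a finite set $Y$ satisfying the first hypothesis of Lemma 5.1, and a sequence $z$ over $Y$ whose factors spell factors of the given sequence. We may assume that $z$ is uniformly recurrent and contains every letter of $Y$.

Consider the states that have loops on the words of $Y^+$. Call such a state *breaking* if, on some factor of $z$, it has a loop with output outside $F$. Let $\Phi$ consist of those that are not breaking and have a loop with non-empty output on some letter of $Y$.

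Choose a factor $w$ of $z$, of length at least $2$, that contains every letter of $Y$ and a witnessing factor for every breaking state. Cut a suffix of $z$ into pieces of bounded length that each begin with $w$. Let $G_0$ be the finite set of these pieces, and $z_0$ the resulting sequence over $G_0$. In any product of pieces, all factors of length at most $3$ over $Y$ occur in $z$. Using Lemma 5.1, we obtain for every $g\in G_0^+$:

* a breaking state has a loop on $g$ with output outside $F$;
* a state in $\Phi$ has exactly one loop output on $g$, and this is non-empty;
* no other state has a loop on $g$ with non-empty output.

Put $\ell_1=1$. For $i=1,\ldots,73$, apply Lemma 2.1 to $z_{i-1}$ and $\mu_{\ell_i}$. This yields a finite set $G_i\subseteq G_{i-1}^+$ and a sequence $z_i$ over $G_i$, such that $\mu_{\ell_i}$ is constant on $G_i^+$. Choose $k_i\ge\ell_i$ so large that, for all $g\in G_i$:

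* each $\sim_{\ell_i}$-class that meets some $T_{pq}(g)$ meets it in a word of length at most $k_i$;
* each breaking state has a loop on $g$ with an output outside $F$ of length at most $k_i$.

Put $m_i=3k_i$ and, if $i<73$, put $\ell_{i+1}=9m_i$. Finally, let $G=G_{73}$, and let $u$ be spelled by a prefix of $z_{73}$ that has at least five letters and is long enough for (P4). Then $u$ occurs in the given sequence, and (P1) holds.

The first part of (P2) was observed above. The prefixes of $z_{73}$ are factors of $z$ when read over $Y$. So, for $r\in\Phi$, their images under $\varphi_r$ are arbitrarily long words of $F$. Lemma 4.3(2) now gives the second part.

For (P3), write $u=g_1\cdots g_n$ with $g_j\in G_i$ and $n\ge5$. All $g_j$ have the same image as $u$ under $\mu_{\ell_i}$. We build a run on $u$ from outputs of length at most $k_i$ on the individual $g_j$. On $g_1$ it goes from $p$ to $r$ with an output equivalent to $o_1$. On $g_n$ it goes from $r$ to $q$ with an output equivalent to $o_3$.

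If $o_2=\varepsilon$, we use loops with empty output in between, and the total output has length at most $2k_i$.

If $|o_2|>\ell_i$, then $r$ is breaking. On $g_2$ and $g_{n-1}$ we use loop outputs equivalent to $o_2$, and on each of $g_3,\ldots,g_{n-2}$ a loop output outside $F$. The output on $g_2\cdots g_{n-1}$ is then equivalent to $o_2$. A factor of the total output that belongs to $F$ cannot contain any of the pieces outside $F$, so it has length at most $3k_i$. This proves (P3).

By König's lemma, there is a length at which every word contains the body of a pump. To find such a length and a list of pumps by search, it suffices to enumerate all pumps. Conditions (P1) and (P4) are decidable. So is (P3), since the sets $T_{pq}(u)$, the finitely many classes, and the sets of $m_i$-broken words are effectively regular. The first part of (P2) is decidable by (T4), and the second part is semi-decidable by Lemma 4.6. ∎

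Replacing an output as in (P3) might complete a forbidden word that began earlier or ends later. The next lemma shows that this cannot happen at all scales.

**Lemma 5.4.** *Let $\ell_i,m_i$ be as in Definition 5.2, and let $s$ be a standard word of depth greater than $m_{73}$. Suppose that $\alpha o\omega$ avoids $s$. For $1\le i\le73$, let $o_i\sim_{\ell_i}o$ be an $m_i$-broken word with $|o_i|<|s|/3$. Then some $\alpha o_i\omega$ avoids $s$.*

*Proof.* Suppose that every $\alpha o_i\omega$ contains an occurrence of $s$. Then $o_i\ne o$, and so $|o_i|>\ell_i$. The occurrence lies neither within $\alpha$ nor within $\omega$, but it has at least $|s|/3$ letters in one of them. By symmetry, assume that this is $\alpha$ for at least $37$ indices. For each of these, the part of the occurrence in $\alpha$ is a suffix $s'$ of $\alpha$ and a prefix of $s$, with $|s|/3\le|s'|<|s|$.

Given two such words, the difference of their lengths is a period of the longer one. By Lemma 4.3(4) it exceeds $|s|/27$. So there are at most $18$ such words, and one word $s'$ serves three indices $i<j<k$. Write $s=s'\lambda$. Then $\lambda$ is a prefix of each of $o_i\omega$, $o_j\omega$ and $o_k\omega$.

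If $|\lambda|\le\ell_k$, then $\lambda$ is a prefix of $o_k$, and hence of $o$. This is impossible, as $\alpha o$ avoids $s$. Therefore $|\lambda|>\ell_k\ge9m_j$.

The prefixes of $\lambda$ of lengths $m_i+1$ and $m_j+1$ belong to $F$, by Lemma 4.3(3). Since $o_i$ is $m_i$-broken and $o_j$ is $m_j$-broken, it follows that
$$|o_i|\le m_i<\ell_j<|o_j|\le m_j .$$
Write $\lambda=o_i\lambda_i=o_j\lambda_j$. Then $\lambda_j$ is a proper suffix of $\lambda_i$, and both are prefixes of $\omega$. So $\lambda_i$ has period $|o_j|-|o_i|$, and Lemma 4.3(4) yields
$$|\lambda|<|o_i|+9(|o_j|-|o_i|)\le9m_j,$$
a contradiction. ∎

**Lemma 5.5.** *Given a pump, one can compute $d$ with the following property. Let $s$ be a standard word of depth at least $d$, and suppose that every word of $T(v'uv'')$ contains $s$. Let $g_1,\ldots,g_N\in G^+$. Then, for every accepting run on $v'g_1\cdots g_Nv''$ whose output avoids $s$, there are $r\in\Phi$ and $1\le j<k<N$ such that the run is in state $r$ both after $g_j$ and after $g_k$.*

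*Proof.* Choose $d>m_{73}$ so large that, for all $i,p,q$, every $\sim_{\ell_i}$-class containing an $m_i$-broken word of $T_{pq}(u)$ contains one of length at most $d$.

Consider a run as in the statement. There are $|Q|(\ell+1)+1$ cuts between consecutive $g_j$, so some state $r$ occurs at $\ell+2$ of them. Suppose $r\notin\Phi$. Either two consecutive visits enclose an empty output, or the first and the last visit enclose an output longer than $\ell$.

The output of the run thus has the form $\alpha\,o_1o_2o_3\,\omega$. Here $\alpha$ is produced on $v'$, ending in a state $p$, and $\omega$ is produced on $v''$, starting in a state $q$. The words $o_1,o_2,o_3$ are produced on words of $G^+$, from $p$ to $r$, from $r$ to $r$, and from $r$ to $q$, respectively. Moreover, $o_2=\varepsilon$ or $|o_2|>\ell$.

By (P1), these three words have $\sim_\ell$-equivalents in $T_{pr}(u)$, $T_{rr}(u)$ and $T_{rq}(u)$. By (P3), for each $i$ the set $T_{pq}(u)$ contains an $m_i$-broken word that is $\sim_{\ell_i}$-equivalent to $o_1o_2o_3$. We can take it of length at most $d<|s|/3$. Lemma 5.4 now gives a word of $T(v'uv'')$ that avoids $s$, a contradiction. ∎

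We would like to insert a test word into the loop at $r$. However, other runs may get round the test.

**Example 5.6.** Let $L=\mathrm{Av}(S)$ for a set $S$ of standard words, and let $L'=LL$. Every $s\in S$ belongs to $L'$, since it can be cut in the middle. But the cut can be used only once: for a fixed $s\in S$, we have $sc^9t\in L'$ if and only if $t\in L$.

In general we exhaust the freedom of the transducer in the same way, by first inserting forbidden words for as long as this is possible.

**Theorem 5.7.** *From $T$ one can compute a number $d(T)$ with the following property. Let $S$ be $d(T)$-deep, and let $L'=T^{-1}(\mathrm{Av}(S))$. Suppose there are $v\in\Delta^*$ and $s\in S$ such that:*

1. *$T(v)\ne\emptyset$, and every word of $T(v)$ contains $s$;*
2. *every word $w$ with $|w|<|v|$ and $T(w)\ne\emptyset$ belongs to $L'$.*

*Then $L'\ge\mathrm{Av}(S)$.*

*Proof.* Compute $n_T$ and the list of pumps of Lemma 5.3. For each listed pump, fix $g\in G$ as in (P4). For $r\in\Phi$, put
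$$y_r=\varphi_r(g)^9,\qquad R_r=y_r\,\varphi_r(G^+)\,y_r .$$
Choose $d(T)\ge1$ at least as large as the bounds of Lemma 5.5 for the listed pumps and the bounds of Lemma 4.7 for their languages $R_r$. We also require that every non-empty $T(w)$ with $|w|<n_T$ contains a word of length at most $d(T)$.

The last requirement and (1) give $|v|\ge n_T$. So $v=v'uv''$, where $u$ is the body of a listed pump. We work with this pump from now on.

Consider tuples $(g_1,\ldots,g_N)$ of words in $g^9G^*$. Call a tuple *live* if $v'g_1\cdots g_Nv''\in L'$. Its *score* is the number of pairs $(i,r)$ with $r\in\Phi$ and $\varphi_r(g_i)\notin\mathrm{Av}(S)$.

The word $v'g^{9N}v''$ is shorter than $v$ by (P4), and it has an accepting run by (P1). So $(g^9,\ldots,g^9)$ is live by (2). Scores are at most $N|Q|$, and we fix a live tuple of maximal score.

Take an accepting run on $v'g_1\cdots g_Nv''$ with output in $\mathrm{Av}(S)$. Let $r\in\Phi$ and $j<k$ be given by Lemma 5.5. Write the output as $\alpha\omega$, where $\alpha$ is produced on $v'g_1\cdots g_j$. By (P2), the word $\omega$ begins with $\varphi_r(g_{j+1}\cdots g_k)$, hence with $\varphi_r(g_{j+1})$, and hence with $y_r$. In particular, the pair $(j+1,r)$ does not count towards the score.

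For $\gamma\in G^+$, replace $g_{j+1}$ by $g^9\gamma g_{j+1}$, and let
$$v_\gamma=v'g_1\cdots g_j\;g^9\gamma\;g_{j+1}\cdots g_Nv''$$
be the word belonging to the new tuple. We claim that
$$v_\gamma\in L'\iff y_r\varphi_r(\gamma)y_r\in\mathrm{Av}(S).\tag{$**$}$$

Suppose the right-hand side holds. Inserting a loop at $r$ into our run shows that $\alpha\,y_r\varphi_r(\gamma)\,\omega\in T(v_\gamma)$. No word of $S$ contains the ninth power $y_r$, and $\omega$ begins with $y_r$. So an occurrence of a word of $S$ in this output would lie in $\alpha y_r$, in $y_r\varphi_r(\gamma)y_r$, or in $\omega$. The first and the last of these are factors of $\alpha\omega$. Hence all three avoid $S$, and $v_\gamma\in L'$.

Suppose the right-hand side fails. Then $(j+1,r)$ counts for the new tuple, because $\varphi_r(g^9\gamma g_{j+1})$ begins with $y_r\varphi_r(\gamma)y_r$. Every pair that counted before still counts, since $\varphi_q(g_{j+1})$ is a suffix of $\varphi_q(g^9\gamma g_{j+1})$ for all $q\in\Phi$. So the score has increased, and the new tuple is not live. This proves $(**)$.

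The relation $\{(v_\gamma,\ y_r\varphi_r(\gamma)y_r)\mid\gamma\in G^+\}$ is rational. By $(**)$ it maps $L'$ onto $\mathrm{Av}(S)\cap R_r$. We conclude by Lemma 4.7. ∎

## 6 Minimal Cones

We now choose each forbidden word so deep that Theorem 5.7 applies even when all earlier forbidden words have been built into the transducer.

Fix an effective enumeration of all transducers with output alphabet $\Gamma$, up to renaming of states and input letters. By (T2) and Theorem 5.7, there is a non-decreasing computable function $f$ with $f(m)\ge m^2$ and
$$f(m)\ge d\bigl(T_{\mathrm{Av}(U)}\bigr)$$
for each of the first $m$ transducers $T$ and every set $U\subseteq\Gamma^+$ of words of length at most $m$.

**Definition 6.1.** A sequence $s_1,s_2,\ldots$ of standard words is *sparse* if, for all $n$, the depth of $s_{n+1}$ is at least $f(|s_n|)$.

In a sparse sequence we have $|s_{n+1}|\ge3^{|s_n|^2}$, and every infinite subsequence is sparse again. For $U\subseteq\{s_1,\ldots,s_n\}$, the language $\mathrm{Av}(U)$ is accepted by a deterministic automaton with $O(|s_n|)$ states. This automaton remembers the longest suffix of its input that is a prefix of a word in $U$.

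**Proposition 6.2.** *If $s_1,s_2,\ldots$ is sparse, then $L=\mathrm{Av}(\{s_1,s_2,\ldots\})$ is minimal.*

*Proof.* By Lemma 4.5, $L$ is not regular. By (T1), it suffices to show $L'\ge L$ for every non-regular language of the form $L'=T^{-1}(L)$. Put $L_n=\mathrm{Av}(\{s_1,\ldots,s_n\})$ and $L'_n=T^{-1}(L_n)$. The $L'_n$ form a decreasing sequence of regular languages containing $L'$.

Their intersection is $L'$. Indeed, let $v$ belong to all of them. By (T3), the set $T(v)\cap L_n$ contains a word of length $O(|s_n|)$. For large $n$ this word is shorter than $s_{n+1}$, so it belongs to $L$.

Choose $n_0$ such that $T$ is among the first $|s_{n_0}|$ transducers. Since $L'$ is not regular, $L'_{n_0}\setminus L'$ is non-empty. Let $v$ be a shortest word in this set, and let $n\ge n_0$ be the largest index with $v\in L'_n$.

We apply Theorem 5.7 to the transducer $T'=T_{L_n}$ and the set $S=\{s_{n+1},s_{n+2},\ldots\}$. This set is $d(T')$-deep, and $T'^{-1}(\mathrm{Av}(S))=L'$. Condition (1) holds for $s=s_{n+1}$, because $v\in L'_n\setminus L'_{n+1}$. For condition (2), a word $w$ with $T'(w)\ne\emptyset$ belongs to $L'_n\subseteq L'_{n_0}$. If it is shorter than $v$, then it belongs to $L'$ by the choice of $v$.

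We obtain $L'\ge\mathrm{Av}(S)\ge\mathrm{Av}(S)\cap L_n=L$. ∎

**Lemma 6.3.** *Let $S_1$ and $S_2$ be disjoint infinite sets of terms of one sparse sequence. Then $\mathrm{Av}(S_1)\not\ge\mathrm{Av}(S_2)$.*

*Proof.* Suppose that $\mathrm{Av}(S_2)$ and $T^{-1}(\mathrm{Av}(S_1))$ agree on non-empty words. Take $s_{n+1}\in S_2$ with $n$ large. Put $K=\mathrm{Av}(S_1\cap\{s_1,\ldots,s_n\})$ and $R=T^{-1}(K)$. Then $R$ contains every non-empty word of $\mathrm{Av}(S_2)$.

If $s_{n+1}\in R$, then by (T3) the set $T(s_{n+1})\cap K$ contains a word shorter than $s_{n+2}$. As $s_{n+1}\notin S_1$, this word avoids $S_1$. This gives $s_{n+1}\in\mathrm{Av}(S_2)$, which is false.

By Lemma 4.1, the word $s_{n+1}$ therefore belongs to $\mathrm{Av}(\{s_1,\ldots,s_n\})\setminus R$. By (T3) and the subset construction, this language is accepted by an automaton with $2^{O(|s_n|)}$ states. So it also contains a non-empty word shorter than $s_{n+1}$. That word avoids $S_2$ and does not belong to $R$, a contradiction. ∎

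It remains to find a sparse sequence to which Lemma 4.4 applies.

**Lemma 6.4.** *There are pairwise disjoint infinite sets $H_0,H_1,\ldots\subseteq\{a,b\}^*$, each with a context-free complement, such that the words $s(h)$ with $h\in\bigcup_iH_i$, ordered by length, form a sparse sequence.*

*Proof.* Write the accepting computations of a Turing machine as words $w_1\#w_2^{\mathrm{rev}}\#w_3\#\cdots$, with every second configuration reversed. The set of these words has a context-free complement; see [8] and [9, Section 8.6].

Let $\mathcal M$ be deterministic, with input alphabet $\{1\}$, and halting upon acceptance. Each accepted input $1^j$ then has one such word, beginning with $q_01^j\#$. Delete the initial $q_0$. Then code the letters by distinct words of equal length over $\{a,b\}$, in such a way that $1$ is coded by a power of $aabb$. Call the result $h_j$. The coding can be chosen effectively from $\mathcal M$.

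The set $H$ of all these words $h_j$ still has a context-free complement. It consists of the words that are not codes, together with the codes of the words $w$ for which $q_0w$ is not an accepting computation. Also, $s(h_j)$ has depth at least $j$.

Let $\nu(n)$ be the exponent of $2$ in $n$. By Kleene's recursion theorem, we may let $\mathcal M$ use its own description. On input $1^j$, it generates the numbers
$$j_1=1,\qquad j_{n+1}=2^{\nu(n+1)}\bigl(2f(|s(h_{j_n})|)+1\bigr)$$
until it reaches some $j_n\ge j$, and it accepts if and only if $j_n=j$. To pass from $j_n<j$ to $j_{n+1}$, it obtains $h_{j_n}$ by simulating itself on $1^{j_n}$.

By induction on $n$, the numbers $j_1<\cdots<j_n$ are defined and $\mathcal M$ accepts $1^{j_n}$. Indeed, on this input it only simulates itself on $1^{j_1},\ldots,1^{j_{n-1}}$, and $j_{n+1}>|s(h_{j_n})|>j_n$. No other input is accepted. Thus $H=\{h_{j_n}\mid n\ge1\}$, and the sequence of the words $s(h_{j_n})$ is sparse.

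Let $H_i=\{h_j\in H\mid\nu(j)=i\}$. This set is infinite, because $\nu(j_n)=\nu(n)$. It is the intersection of $H$ with a regular language, so its complement is context-free. ∎

**Theorem 6.5.** *There are infinitely many minimal context-free languages, none of which dominates another. Each of them generates a minimal cone of context-free languages, and this cone is also a minimal full AFL.*

*Proof.* Take the sets $H_i$ of Lemma 6.4, and consider the languages $\mathrm{Av}(s(H_i))$. They are context-free by Lemma 4.4, minimal by Proposition 6.2, and pairwise incomparable by Lemma 6.3.

The cone generated by such a language consists of context-free languages and is generated by each of its non-regular members. So its only proper subcone is that of the regular languages. By Lemma 4.5 it is a full AFL, and since every full AFL is a cone, it is minimal among full AFLs as well. ∎
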